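\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.22in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tr}{\mathsf{T}}

\title[Preservation of total positivity on gamma polynomials]{Preservation of total positivity\\ on gamma polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni, Panova, and Venturello proved that a symmetric polynomial $h(x)$ is log-concave if its $\gamma$-polynomial is log-concave without internal zeros. This is the case $r=2$ of a statement about P\'olya frequency sequences of order $r$, which we prove for every $r$. We also weaken the hypothesis: the factor $(1+x)^2$ in the $\gamma$-basis can be replaced by $1+cx+x^2$ for any $c\geq 2\cos\frac{\pi}{r+1}$, and this bound is optimal when the center of symmetry is a positive integer. Under the original hypothesis we strengthen the conclusion, showing that the $g$-vector of $h(x)$ is log-concave. Finally, we determine all pairs of polynomials $p,q$ with nonnegative coefficients for which the map $\sum f_jx^j\mapsto\sum f_jp^jq^{m-j}$ preserves P\'olya frequency sequences of every order. The proofs turn inequalities between Toeplitz minors into Schur positivity statements.
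\end{abstract}

\maketitle

\section{Introduction}

Log-concavity and real-rootedness are the two ends of a chain of conditions on the coefficients of a polynomial. For a real polynomial $f(x)=\sum_i f_i\,x^i$, put $f_i=0$ for $i<0$ and consider the Toeplitz matrix $T(f):=(f_{j-i})_{i,j\geq 0}$. A matrix is \emph{totally positive of order $r$}, or $\TP_r$, if its minors of size at most $r$ are all nonnegative. We say that $f$ is $\PF_r$, or that its coefficients form a \emph{P\'olya frequency sequence of order $r$}, if $T(f)$ is $\TP_r$. Being $\PF_2$ means having nonnegative, log-concave coefficients with no internal zeros. By the theorem of Aissen, Schoenberg, and Whitney \cite{asw}, a nonzero polynomial is $\PF_r$ for all $r$ exactly when it has nonnegative coefficients and only real zeros. See \cite{karlin,brenti} for background.

A polynomial $h(x)$ is \emph{symmetric} with center $n/2$ if $h_i=h_{n-i}$ for all $i$. Its \emph{$\gamma$-polynomial} $\gamma_h(x)=\sum_j\gamma_j\,x^j$ is determined by
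\[ h(x)=\sum_{j=0}^{\lfloor n/2\rfloor}\gamma_j\,x^j(1+x)^{n-2j}.\]
The survey \cite{athanasiadis} describes the many uses of this expansion. At both ends of the chain, positivity is known to pass from $\gamma_h$ to $h$. The first result is due to Br\"and\'en and to Gal.

\begin{theorem}[\cite{branden-gamma,gal}]\label{thm:bg}
For a symmetric polynomial $h$, all zeros of $h$ are real and nonpositive if and only if the same holds for $\gamma_h$.
\end{theorem}

Br\"and\'en, Ferroni, and Jochemko \cite{bfj} showed that ultra log-concavity also passes from $\gamma_h$ to $h$, and asked about ordinary log-concavity. Ferroni, Panova, and Venturello settled this. (The corresponding question of \cite{bfj} for Hadamard products was later answered by Liu and Mao \cite{liu-mao}.)

\begin{theorem}[\cite{fpv}]\label{thm:fpv}
Let $h$ be a symmetric polynomial. If $\gamma_h$ is $\PF_2$, then $h$ is $\PF_2$.
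\end{theorem}

Our main result covers every order $r$, and it does so under a weaker hypothesis. Let $m=\lfloor n/2\rfloor$. For each real number $c$ there is a unique expansion
\begin{equation}\label{eq:c-expansion}
 h(x)=(1+x)^{n-2m}\sum_{j=0}^{m}\gamma^{(c)}_j\,x^j(1+cx+x^2)^{m-j},
\end{equation}
because the $j$-th basis element is symmetric with center $n/2$ and has lowest term $x^j$. Write $\gamma_h^{(c)}(x):=\sum_j\gamma_j^{(c)}x^j$, so that $\gamma_h^{(2)}=\gamma_h$, and set
\[ c_r:=2\cos\frac{\pi}{r+1}.\]
Thus $c_1=0$, $c_2=1$, $c_3=\sqrt2$, and $c_r$ increases to $2$.

\begin{theorem}\label{thm:main}
Let $h$ be a symmetric polynomial with center $n/2$, let $r\geq1$, and let $c\geq c_r$. If $\gamma_h^{(c)}$ is $\PF_r$, then $h$ is $\PF_r$. In particular, if $\gamma_h$ is $\PF_r$, then so is $h$.

The bound is optimal: for every even $n\geq 2$ and every $c<c_r$, there is an $h$ such that $\gamma_h^{(c)}$ is $\PF_r$ and $h$ is not.
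\end{theorem}

The hypothesis becomes weaker as $c$ decreases (Remark~\ref{rem:weaker}), so Theorem~\ref{thm:main} improves on Theorem~\ref{thm:fpv} even for $r=2$. For instance, it applies to polynomials that are not $\gamma$-positive.

If one keeps the hypothesis on $\gamma_h$, the conclusion can be strengthened instead. Put $g_i:=h_i-h_{i-1}$, so that $(g_0,\ldots,g_m)$ is the \emph{$g$-vector} of $h$.

\begin{theorem}\label{thm:g}
Let $h$ be a symmetric polynomial with center $n/2$, and let $m=\lfloor n/2\rfloor$. If $\gamma_h$ is $\PF_r$, then the matrix $(g_{j-i})_{0\leq i,j\leq m}$ is $\TP_r$. In particular, if $\gamma_h$ is $\PF_2$, then the $g$-vector of $h$ is nonnegative, log-concave, and has no internal zeros.
\end{theorem}

This implies Theorem~\ref{thm:fpv}, and its conclusion is strictly stronger (Example~\ref{ex:g}). For monic real-rooted $h$ with nonnegative integer coefficients, constraints of a different kind on the $g$-vector follow from the theorem of Guo and Kang \cite{guo-kang} that $h$ is the $h$-polynomial of a simplicial polytope.

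The passage from $\gamma_h$ to $h$ is a substitution. Given nonzero polynomials $p,q$ and an integer $m\geq0$, define a linear map on polynomials of degree at most $m$ by
\begin{equation}\label{eq:Phi}
 \Phi_m(f):=\sum_{j=0}^m f_j\,p(x)^j\,q(x)^{m-j}.
\end{equation}
For $(p,q)=(x,(1+x)^2)$ and $n=2m$ we have $\Phi_m(\gamma_h)=h$. We classify the substitutions that behave like this one. The obvious necessary condition turns out to be sufficient.

\begin{theorem}\label{thm:pairs}
Let $p,q$ be nonzero polynomials with nonnegative coefficients, and let $m\geq1$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
 \item The polynomial $q+yp$ has only real zeros for every $y\geq0$.
 \item For every $r\geq1$, the map $\Phi_m$ sends $\PF_r$ polynomials to $\PF_r$ polynomials.
 \item Every minor of $T(\Phi_m(f))$ is a linear combination of minors of $T(f)$ of the same size, with nonnegative coefficients that do not depend on $f$.
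\end{enumerate}
\end{theorem}

So a substitution that preserves the top of the chain preserves each of its levels. This is false for general linear maps (Example~\ref{ex:linear}). When $p$ and $q$ have degree at most one, the theorem can be derived from the classical Schur expansion of $s_\nu(1+x_1,\ldots,1+x_k)$ \cite[I.3, Example~10]{macdonald}; our contribution is the case of higher degree.

For log-concavity alone, no assumption on zeros is needed. The condition below is a form of the \emph{synchronicity} of Gross, Mansour, Tucker, and Wang \cite{gmtw}, whose defining inequalities are the case $i=j$, $|i'-j'|=2$.

\begin{theorem}\label{thm:sync}
Let $p,q$ be nonzero $\PF_2$ polynomials such that
\begin{equation}\label{eq:sync}
 p_i\,q_j\geq p_{i'}\,q_{j'}\qquad\text{whenever $i+j=i'+j'$ and $|i-j|<|i'-j'|$}.
\end{equation}
Then $\Phi_m$ sends $\PF_2$ polynomials to $\PF_2$ polynomials, for every $m$.
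\end{theorem}

The proof in \cite{fpv} writes $h_i^2-h_{i-1}h_{i+1}$ as a nonnegative combination of $2\times2$ minors of $T(\gamma_h)$, through a sign analysis and a path-counting inequality. We keep this goal for minors of all sizes, but reach it differently. The coefficients in question are Schur coefficients of explicit symmetric polynomials, and each of our four theorems comes from a different reason for their nonnegativity. For Theorem~\ref{thm:main} the reason is that they arise from characters of the symplectic group. Such characters were used to study Toeplitz minors of symmetric polynomials by Alexandersson, Gonz\'alez-Serrano, Maximenko, and Moctezuma-Salazar \cite{agmm}. None of our proofs relies on Theorem~\ref{thm:fpv}.

\section{The set up}

Fix $k\geq1$ and variables $\bx=(x_1,\ldots,x_k)$. Let $\Par_k$ be the set of partitions $\lambda=(\lambda_1\geq\cdots\geq\lambda_k\geq0)$. The Schur polynomials
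\[ s_\lambda(\bx)=\frac{\det\big(x_i^{\lambda_j+k-j}\big)_{i,j=1}^k}{\prod_{i<j}(x_i-x_j)},\qquad \lambda\in\Par_k,\]
form a basis of the polynomials invariant under permutations of $\bx$. A combination of them with nonnegative coefficients is \emph{Schur positive}. By the Littlewood--Richardson rule, $s_\mu s_\kappa=\sum_\lambda \mathrm{LR}^\lambda_{\mu\kappa}s_\lambda$ with nonnegative integers $\mathrm{LR}^\lambda_{\mu\kappa}$ that vanish unless $\mu,\kappa\subseteq\lambda$. In particular, products of Schur positive polynomials are Schur positive. Our reference for these facts is \cite[Chapter~I]{macdonald}.

For $\lambda,\mu\in\Par_k$ define
\[ \Delta_{\lambda/\mu}(f):=\det\big(f_{\lambda_i-\mu_j-i+j}\big)_{i,j=1}^k,\qquad \Delta_\lambda(f):=\Delta_{\lambda/(0,\ldots,0)}(f).\]
This is the minor of $T(f)$ on the rows $\mu_j+k-j$ and the columns $\lambda_i+k-i$, and every $k\times k$ minor arises in this way. The next lemma is a standard form of the Jacobi--Trudi identity.

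\begin{lemma}\label{lem:jt}
For every polynomial $f$ and all $\lambda,\mu\in\Par_k$,
\begin{equation}\label{eq:jt}
 f(x_1)\cdots f(x_k)=\sum_{\kappa\in\Par_k}\Delta_\kappa(f)\,s_\kappa(\bx),\qquad \Delta_{\lambda/\mu}(f)=\sum_{\kappa\in\Par_k}\mathrm{LR}^\lambda_{\mu\kappa}\,\Delta_\kappa(f).
\end{equation}
Hence $f$ is $\PF_r$ if and only if $f(x_1)\cdots f(x_k)$ is Schur positive for every $k\leq r$.
\end{lemma}

\begin{proof}
The coefficient of $s_\lambda$ in $s_\mu(\bx)f(x_1)\cdots f(x_k)$ is the coefficient of $\prod_i x_i^{\lambda_i+k-i}$ in $\det\big(x_i^{\mu_j+k-j}f(x_i)\big)$, which is $\Delta_{\lambda/\mu}(f)$. Taking $\mu=0$ gives the first identity. Multiplying it by $s_\mu$ gives the second.
\end{proof}

Now let $p,q$ be nonzero polynomials. For $\nu\in\Par_k$ with $\nu_1\leq m$, put
\[ F_\nu(\bx):=q(x_1)^m\cdots q(x_k)^m\; s_\nu\!\left(\frac{p(x_1)}{q(x_1)},\ldots,\frac{p(x_k)}{q(x_k)}\right).\]
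Since $s_\nu$ has degree $\nu_1$ in each variable, $F_\nu$ is a polynomial in $\bx$, and its coefficients are integer polynomials in those of $p$ and $q$. We call the pair $(p,q)$ \emph{$k$-positive} if $F_\nu$ is Schur positive for every $m$ and every such $\nu$.

\begin{lemma}\label{lem:reduction}
If $(p,q)$ is $k$-positive, then every $k\times k$ minor of $T(\Phi_m(f))$ is a linear combination of $k\times k$ minors of $T(f)$, with nonnegative coefficients independent of $f$. In particular, if $(p,q)$ is $k$-positive for all $k\leq r$, then $\Phi_m$ preserves $\PF_r$.
\end{lemma}

\begin{proof}
We have $\Phi_m(f)=q^mf(p/q)$. If $\nu_1>m\geq\deg f$, then $\Delta_\nu(f)=0$, because the first row of the determinant vanishes. The first identity in \eqref{eq:jt} therefore gives
\begin{equation}\label{eq:master}
 \prod_{i=1}^k\Phi_m(f)(x_i)=\sum_{\nu\in\Par_k,\ \nu_1\leq m}\Delta_\nu(f)\,F_\nu(\bx).
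\end{equation}
Extracting the coefficient of $s_\kappa$ proves the claim for $\Delta_\kappa(\Phi_m(f))$. The second identity in \eqref{eq:jt} extends it to all minors.
\end{proof}

\begin{example}\label{ex:small}
Let $(p,q)=(x,1+cx+x^2)$ and $h=\Phi_m(f)$. For $m=2$,
\[ \Delta_{(1,1)}(h)=h_1^2-h_0h_2=(3c^2-2)f_0^2+3c\,f_0f_1+(f_1^2-f_0f_2).\]
For $m=1$,
\[ \Delta_{(1,1,1)}(h)=h_1^3-2h_0^2h_1=(c^3-2c)f_0^3+(3c^2-2)f_0^2f_1+3c\,f_0f_1^2+f_1^3.\]
Both are combinations of minors $\Delta_\nu(f)$. The coefficient $c^3-2c$ shows how the threshold $c_3=\sqrt2$ arises.
\end{example}

\section{The proof of Theorem~\ref{thm:main}}

In this section $q_c:=1+cx+x^2$. The first lemma is due to Schoenberg \cite{schoenberg}. We include a short proof.

\begin{lemma}\label{lem:quadratic}
The polynomial $q_c$ is $\PF_r$ if and only if $c\geq c_r$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Par_k$. If $\lambda_1>2$, then $\Delta_\lambda(q_c)=0$. Otherwise, suppose that exactly $b$ parts of $\lambda$ equal $1$. In the matrix defining $\Delta_\lambda(q_c)$, the rows with $\lambda_i=2$ vanish to the right of the diagonal, the rows with $\lambda_i=0$ vanish to the left of it, and all these rows have diagonal entry $1$. So $\Delta_\lambda(q_c)$ is the determinant of the $b\times b$ tridiagonal matrix with $c$ on the diagonal and $1$ next to it, namely
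\[ D_b=\prod_{j=1}^b\Big(c-2\cos\frac{j\pi}{b+1}\Big).\]
By Lemma~\ref{lem:jt}, $q_c$ is $\PF_r$ if and only if $D_1,\ldots,D_r\geq0$. This holds if $c\geq c_r$. If $c<c_r$, let $b\leq r$ be minimal with $c<c_b$. Either $b=1$, or $c\geq c_{b-1}>2\cos\frac{2\pi}{b+1}$. In both cases the first factor of $D_b$ is negative and any others are positive, so $D_b<0$.
\end{proof}

Consider the Laurent polynomials $w(x):=x+c+x^{-1}$ and $\chi_e(x):=x^{e+1}-x^{-e-1}$. They satisfy $w\chi_e=\chi_{e-1}+c\chi_e+\chi_{e+1}$ and $\chi_{-1}=0$. Hence
\begin{equation}\label{eq:motzkin}
 w^b\chi_0=\sum_{e=0}^b M_{be}\,\chi_e,
\end{equation}
where $M=(M_{be})_{b,e\geq0}$ is the lower unitriangular matrix defined by $M_{00}=1$ and
\[ M_{b+1,e}=M_{b,e-1}+c\,M_{be}+M_{b,e+1},\qquad M_{b,-1}=0.\]
This is the triangle of Motzkin paths whose level steps have weight $c$. The next proof is the usual argument for such recursive matrices; see \cite{clw}.

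\begin{lemma}\label{lem:motzkin}
If $c\geq c_r$, then $M$ is $\TP_r$.
\end{lemma}

\begin{proof}
Let $M_{[b]}$ and $L_{[b]}$ be the submatrices of $M$ and of $T(q_c)^\tr$ on the indices $0,\ldots,b$. The recurrence says that
\[ M_{[b+1]}=\begin{pmatrix}1&0\\0&M_{[b]}\end{pmatrix}L_{[b+1]}.\]
The last factor is $\TP_r$ by Lemma~\ref{lem:quadratic}. The claim follows by induction and the Cauchy--Binet formula.
\end{proof}

\begin{proposition}\label{prop:quadratic}
If $c\geq c_k$, then the pair $(x,q_c)$ is $k$-positive.
\end{proposition}

\begin{proof}
Write $w_i=w(x_i)=q_c(x_i)/x_i$, and let $\mu=(m-\nu_k,\ldots,m-\nu_1)$. The determinantal definition of Schur polynomials gives $(w_1\cdots w_k)^ms_\nu(w_1^{-1},\ldots,w_k^{-1})=s_\mu(w_1,\ldots,w_k)$. Therefore
\begin{equation}\label{eq:F-w}
 F_\nu(\bx)=(x_1\cdots x_k)^m\,s_\mu(w_1,\ldots,w_k).
\end{equation}
By \eqref{eq:motzkin} and the Cauchy--Binet formula,
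\[ \det\big(w_i^{\mu_j+k-j}\chi_0(x_i)\big)=\sum_{\kappa\in\Par_k}M_{\mu,\kappa}\,\det\big(\chi_{\kappa_j+k-j}(x_i)\big),\]
where $M_{\mu,\kappa}$ is the minor of $M$ on the rows $\mu_j+k-j$ and the columns $\kappa_j+k-j$. For $\mu=0$ the right side is just $\det\big(\chi_{k-j}(x_i)\big)$, as $M$ is unitriangular. Dividing by this special case, we get
\begin{equation}\label{eq:sp}
 s_\mu(w_1,\ldots,w_k)=\sum_{\kappa\in\Par_k}M_{\mu,\kappa}\operatorname{sp}_\kappa(\bx),\qquad
 \operatorname{sp}_\kappa(\bx):=\frac{\det\big(\chi_{\kappa_j+k-j}(x_i)\big)}{\det\big(\chi_{k-j}(x_i)\big)}.
\end{equation}
Each $M_{\mu,\kappa}$ is nonnegative by Lemma~\ref{lem:motzkin}.

By Weyl's character formula \cite[\S24.2]{fulton-harris}, $\operatorname{sp}_\kappa(\bx)$ is the character of an irreducible representation of $\mathrm{Sp}_{2k}(\mathbb{C})$, evaluated at $\operatorname{diag}(x_1,\ldots,x_k,x_1^{-1},\ldots,x_k^{-1})$. Restrict this representation to $\mathrm{GL}_k(\mathbb{C})$, embedded by $X\mapsto\operatorname{diag}(X,(X^\tr)^{-1})$. It follows that $\operatorname{sp}_\kappa$ is a sum of irreducible rational characters of $\mathrm{GL}_k(\mathbb{C})$, that is, of Laurent polynomials $(x_1\cdots x_k)^{-d}s_\lambda(\bx)$. By \eqref{eq:F-w} and \eqref{eq:sp}, $F_\nu$ is a nonnegative combination of such characters. Distinct irreducible characters are linearly independent, so this combination is the Schur expansion of the polynomial $F_\nu$.
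\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c\geq c_r$. Then $c\geq c_k$ for all $k\leq r$, so the map $\Phi_m$ attached to $(x,q_c)$ preserves $\PF_r$, by Proposition~\ref{prop:quadratic} and Lemma~\ref{lem:reduction}. By \eqref{eq:c-expansion} we have $h=(1+x)^{n-2m}\Phi_m(\gamma_h^{(c)})$. Multiplication by $1+x$ preserves $\PF_r$ by Lemma~\ref{lem:jt}, since $(1+x_1)\cdots(1+x_k)$ is Schur positive. Thus $h$ is $\PF_r$ whenever $\gamma^{(c)}_h$ is.

Now let $c<c_r$ and $n=2m\geq2$, and take $h=x^{m-1}q_c$. Then $\gamma_h^{(c)}=x^{m-1}$ is $\PF_r$, while $h$ is not, by Lemma~\ref{lem:quadratic}.
\end{proof}

\begin{remark}\label{rem:weaker}
For $c'<c$, substituting $q_c=q_{c'}+(c-c')x$ in \eqref{eq:c-expansion} yields
\[ \gamma_h^{(c')}(x)=\sum_{j=0}^m\gamma_j^{(c)}\,x^j\big(1+(c-c')x\big)^{m-j}.\]
The pair $(x,1+(c-c')x)$ satisfies Theorem~\ref{thm:pairs}(i), so $\gamma_h^{(c')}$ is $\PF_r$ whenever $\gamma_h^{(c)}$ is. The converse fails. For $h=1+3x+5x^2+3x^3+x^4$ we find that $\gamma_h^{(1)}=1+x+x^2$ is $\PF_2$, whereas $\gamma_h=1-x+x^2$.
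\end{remark}

\begin{remark}
Theorem~\ref{thm:main} has a converse up to scaling. For $u>0$, let $h_u$ be the symmetric polynomial with center $n/2$ and $\gamma$-polynomial $\gamma_h(ux)$. Then
\[ h_u(x/u)=\sum_j\gamma_j\,x^j(1+x/u)^{n-2j}\longrightarrow\gamma_h(x)\qquad\text{as $u\to\infty$}.\]
The class $\PF_r$ is closed under limits and under positive rescalings of $x$. So $\gamma_h$ is $\PF_r$ if and only if $h_u$ is $\PF_r$ for every $u>0$. In particular, the order $r$ in the conclusion of the theorem cannot be raised in general.
\end{remark}

\begin{remark}
For $c=2$ the proof writes each minor of $T(h)$ as a nonnegative \emph{integer} combination of minors of $T(\gamma_h)$ of the same size, identically in the $\gamma_j$. The implication therefore holds over any partially ordered commutative ring, for example for polynomials in further parameters with the coefficientwise order.
\end{remark}

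\section{The proof of Theorem~\ref{thm:g} via lattice paths}

Fix an integer $N\geq0$. For integers $0\leq a\leq N/2$ and $b\geq0$, let
\[ C_{ab}:=[x^b]\,(1-x)\,x^a(1+x)^{N-2a}=\binom{N-2a}{b-a}-\binom{N-2a}{b-a-1}.\]

\begin{lemma}\label{lem:ballot}
All minors of the matrix $(C_{ab})_{0\leq a,b\leq N/2}$ are nonnegative.
\end{lemma}

\begin{proof}
Consider paths with steps $(1,1)$ and $(1,-1)$ that never go below the horizontal axis. By the reflection principle, for $b\leq N/2$ the number of such paths from $(2a,0)$ to $(N,N-2b)$ is $C_{ab}$.

Let $a<a'$ and $b>b'$. Take a path from $(2a,0)$ to $(N,N-2b)$ and another from $(2a',0)$ to $(N,N-2b')$. The first is weakly above the second at abscissa $2a'$, and strictly below it at abscissa $N$. Their vertical distance is even and changes by at most $2$ at each step, so they share a vertex. By the Lindstr\"om--Gessel--Viennot lemma \cite{gessel-viennot}, each minor thus counts families of vertex-disjoint paths.
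\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
Let $g(x):=(1-x)h(x)=\sum_i g_i\,x^i$, and put $\phi(x):=x/(1+x)^2$, so that $g=(1-x)(1+x)^n\gamma_h(\phi)$. Fix $k\leq r$. As in \eqref{eq:master},
\begin{equation}\label{eq:g-master}
 g(x_1)\cdots g(x_k)=\sum_{\nu\in\Par_k,\ \nu_1\leq m}\Delta_\nu(\gamma_h)\,G_\nu(\bx),
\end{equation}
where $G_\nu:=s_\nu(\phi(x_1),\ldots,\phi(x_k))\prod_{i}(1-x_i)(1+x_i)^n$. Set $N:=n+2k-2$ and $a_j:=\nu_j+k-j$, and note that $a_j\leq N/2$. Since
\[ \phi(x_i)-\phi(x_j)=\frac{(x_i-x_j)(1-x_ix_j)}{(1+x_i)^2(1+x_j)^2},\]
the definition of $s_\nu$ gives
\[ G_\nu=\frac{\det\big((1-x_i)\,x_i^{a_j}(1+x_i)^{N-2a_j}\big)}{\prod_{i<j}(x_i-x_j)}\cdot\prod_{i<j}\frac{1}{1-x_ix_j}.\]
By the Cauchy--Binet formula, the first factor equals $\sum_{\kappa\in\Par_k}\det\big(C_{a_j,\,\kappa_i+k-i}\big)s_\kappa(\bx)$. By Littlewood's identity \cite[I.5, Example~5]{macdonald}, the second factor is the formal sum $\sum_\beta s_\beta(\bx)$ over all $\beta\in\Par_k$ whose columns have even length. Hence the coefficient of $s_\lambda$ in $G_\nu$ is
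\[ \sum_{\kappa\subseteq\lambda}\ \sum_\beta \mathrm{LR}^\lambda_{\kappa\beta}\,\det\big(C_{a_j,\,\kappa_i+k-i}\big).\]
If $\lambda_1\leq m$, then $\kappa_i+k-i\leq N/2$ in each term, and the sum is nonnegative by Lemma~\ref{lem:ballot}. By \eqref{eq:jt} and \eqref{eq:g-master}, we conclude that $\Delta_\lambda(g)\geq0$ whenever $\lambda_1\leq m$.

A $k\times k$ minor of $(g_{j-i})_{0\leq i,j\leq m}$ has the form $\Delta_{\lambda/\mu}(g)$ with $\lambda_1\leq m$. By \eqref{eq:jt} it is a nonnegative combination of the numbers $\Delta_\kappa(g)$ with $\kappa\subseteq\lambda$, so it is nonnegative.

Finally, let $r=2$. The entries $g_0,\ldots,g_m$ are nonnegative, and the minors on the rows $0$ and $1$ give $g_ig_j\geq g_{i-1}g_{j+1}$ for $1\leq i\leq j<m$. These inequalities imply log-concavity and exclude internal zeros.
\end{proof}

To recover Theorem~\ref{thm:fpv}, note that $h_0,\ldots,h_m$ are the partial sums of the $g$-vector, and partial sums of a $\PF_2$ sequence are log-concave. The remaining inequality $h_m^2\geq h_{m-1}h_{m+1}$ holds because $h_m$ is the largest coefficient of $h$.

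\begin{example}\label{ex:g}
For $n=4$ the $g$-vector is $(\gamma_0,\,3\gamma_0+\gamma_1,\,2\gamma_0+\gamma_1+\gamma_2)$, and
\[ g_1^2-g_0g_2=7\gamma_0^2+5\gamma_0\gamma_1+(\gamma_1^2-\gamma_0\gamma_2).\]
If $\gamma_h=1+x+14x^2$, then $h=1+5x+22x^2+5x^3+x^4$ is $\gamma$-positive and log-concave, but its $g$-vector $(1,4,17)$ is not log-concave.

The restriction to a finite matrix in Theorem~\ref{thm:g} cannot be dropped for all $r$. Indeed, $h=(1+x)^5$ has $g$-vector $(1,4,5)$, and $1+4x+5x^2$ has nonreal zeros.
\end{example}

\section{The proof of Theorem~\ref{thm:pairs}}

We first treat pairs $(p,q)$ that admit a certain matrix model. We then show that, up to harmless factors, every pair satisfying (i) is a limit of these.

\subsection*{The first step: a sum of squares}

The following is the easy half of Bochner's theorem for the compact group $\mathbb{U}:=\mathrm{U}(k)\times\mathrm{U}(m)$. Let $\by=(y_1,\ldots,y_m)$. A finite sum $K=\sum_{\lambda,\mu}b_{\lambda\mu}\,s_\lambda(\bx)s_\mu(\by)$ defines a function on $\mathbb{U}$, by evaluation at the eigenvalues of the two matrices.

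\begin{lemma}\label{lem:bochner}
Suppose that there are finitely many continuous functions $\psi_t$ on $\mathbb{U}$ such that $K(\xi\eta^{-1})=\sum_t\psi_t(\xi)\overline{\psi_t(\eta)}$ for all $\xi,\eta\in\mathbb{U}$. Then all $b_{\lambda\mu}$ are nonnegative.
\end{lemma}

\begin{proof}
The products $s_\lambda(\bx)s_\mu(\by)$ are distinct irreducible characters of $\mathbb{U}$. Let $\rho$ be a unitary matrix representation with character $s_\lambda(\bx)s_\mu(\by)$. Then $\operatorname{tr}\rho(\xi\eta^{-1})=\sum_{i,j}\rho_{ij}(\xi)\overline{\rho_{ij}(\eta)}$. Orthogonality of characters for the normalized Haar measure gives
\[ b_{\lambda\mu}=\iint K(\xi\eta^{-1})\,\overline{\operatorname{tr}\rho(\xi\eta^{-1})}\,d\xi\,d\eta=\sum_{t,i,j}\left|\int\psi_t(\xi)\,\overline{\rho_{ij}(\xi)}\,d\xi\right|^2\geq0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:model}
Let $A$ and $B$ be real diagonal matrices, and let $u$ and $v$ be nonzero real column vectors of the corresponding sizes. Put
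\[ \sigma_A(x):=u^\tr(I+xA^2)^{-1}u,\qquad \sigma_B(x):=v^\tr(I+xB^2)^{-1}v,\]
and define the polynomials
\[ q(x):=\det(I+xA^2)\det(I+xB^2),\qquad p(x):=x\,q(x)\,\sigma_A(x)\,\sigma_B(x).\]
Then $(p,q)$ is $k$-positive for every $k$.
\end{proposition}

\begin{proof}
We may assume $m\geq1$. For $Y\in\mathrm{U}(m)$ let
\[ R(Y):=\begin{pmatrix}A\otimes I_m& uv^\tr\otimes Y\\0&B\otimes I_m\end{pmatrix}.\]
Take $Y_1,Y_2\in\mathrm{U}(m)$, and let $y_1,\ldots,y_m$ be the eigenvalues of $Y_1Y_2^{-1}$. We claim that
\begin{equation}\label{eq:model}
 \det\big(I+xR(Y_1)R(Y_2)^*\big)=\prod_{l=1}^m\big(q(x)+y_l\,p(x)\big).
\end{equation}
Indeed,
\[ R(Y_1)R(Y_2)^*=\begin{pmatrix}A^2\otimes I_m+(v^\tr v)\,uu^\tr\otimes Y_1Y_2^{-1}& uv^\tr B\otimes Y_1\\ Bvu^\tr\otimes Y_2^{-1}&B^2\otimes I_m\end{pmatrix}.\]
The lower right block of $I+xR(Y_1)R(Y_2)^*$ has determinant $\det(I+xB^2)^m$. Because $v^\tr v-x\,v^\tr B(I+xB^2)^{-1}Bv=\sigma_B(x)$, the Schur complement of that block is
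\[ (I+xA^2)\otimes I_m+x\,\sigma_B(x)\,uu^\tr\otimes Y_1Y_2^{-1}.\]
Diagonalizing $Y_1Y_2^{-1}$ splits this matrix into $m$ rank-one perturbations of $I+xA^2$. Its determinant is therefore $\prod_l\det(I+xA^2)\big(1+y_l\,x\,\sigma_A(x)\sigma_B(x)\big)$, which proves \eqref{eq:model}.

Now consider
\[ K(\bx,\by):=\prod_{i=1}^k\prod_{l=1}^m\big(q(x_i)+y_l\,p(x_i)\big)=\sum_{\nu\in\Par_k,\ \nu_1\leq m}F_\nu(\bx)\,s_{\nu'}(\by),\]
where $\nu'$ is the conjugate partition and the equality is the dual Cauchy identity \cite[I.4]{macdonald}. For $\xi=(X,Y)\in\mathbb{U}$ put $Z(\xi):=X\otimes R(Y)$. If $\xi=(X_1,Y_1)$ and $\eta=(X_2,Y_2)$, then
\[ Z(\xi)Z(\eta)^*=X_1X_2^{-1}\otimes R(Y_1)R(Y_2)^*.\]
Diagonalizing $X_1X_2^{-1}$ and using \eqref{eq:model}, we obtain
\[ K(\xi\eta^{-1})=\det\big(I+Z(\xi)Z(\eta)^*\big)=\sum_{|S|=|S'|}\det Z(\xi)_{S,S'}\ \overline{\det Z(\eta)_{S,S'}}.\]
The last sum runs over all sets $S$ of rows and $S'$ of columns of equal size. It comes from expanding into principal minors and applying the Cauchy--Binet formula. By Lemma~\ref{lem:bochner}, every $F_\nu$ is Schur positive.
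\end{proof}

Taking $A$, $B$, $u$, $v$ all equal to the $1\times1$ matrix $(1)$ gives $(p,q)=(x,(1+x)^2)$. This is a second proof of the case $c=2$ of Theorem~\ref{thm:main}.

\subsection*{The second step: approximation}

We use three observations, all immediate from the definition of $F_\nu$.
\begin{enumerate}[(a)]
 \item Multiplying $p$ or $q$ by a positive constant does not affect $k$-positivity.
 \item If a pair of nonzero polynomials is a coefficientwise limit of $k$-positive pairs of bounded degree, then it is $k$-positive.
 \item If $(xp,xq)$ is $k$-positive, then so is $(p,q)$. Indeed, the two versions of $F_\nu$ differ by the factor $(x_1\cdots x_k)^m$, which only shifts the indices of Schur polynomials.
\end{enumerate}

Two polynomials are \emph{compatible} if every nonzero combination of them with nonnegative coefficients has only real zeros. We need the following fact from Chudnovsky and Seymour \cite[Section~3]{chudnovsky-seymour}: \emph{if $p$ and $q$ are compatible and have positive leading coefficients, then for every real $t$ their numbers of zeros in $[t,\infty)$, counted with multiplicity, differ by at most one.}

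\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Clearly (iii) implies (ii). Assume (ii), and let $y\geq0$. The polynomial $1+yx$ is $\PF_r$ for all $r$, hence so is $\Phi_m(1+yx)=q^{m-1}(q+yp)$. By \cite{asw} it has only real zeros, and (i) follows.

Assume (i). By Lemma~\ref{lem:reduction}, it suffices to show that $(p,q)$ is $k$-positive for every $k$. Letting $y\to\infty$ shows that $p$ has only real zeros. So $p$ and $q$ are compatible, and their zeros are nonpositive. From now on we use only the bound on the numbers of zeros quoted above.

The degrees of $p$ and $q$ differ by at most one. If they differ, multiply the polynomial of smaller degree by $1+\delta x$, with $\delta>0$ small. This preserves the bound, and we may let $\delta\to0$ by (b). So, using (a), we may assume that
\[ p=\prod_{i=1}^d(x+\alpha_i),\qquad q=\prod_{i=1}^d(x+\beta_i),\]
with $0\leq\alpha_1\leq\cdots\leq\alpha_d$ and $0\leq\beta_1\leq\cdots\leq\beta_d$. The bound now reads $\max(\alpha_i,\beta_i)\leq\min(\alpha_{i+1},\beta_{i+1})$. Replace $\alpha_i$ by $\alpha_i+2i\delta$ and $\beta_i$ by $\beta_i+(2i+1)\delta$, with $\delta>0$ small. By (b) again, we may assume that all these numbers are positive, that $\alpha_i\neq\beta_i$, and that
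\[ \max(\alpha_i,\beta_i)<\min(\alpha_{i+1},\beta_{i+1})\qquad\text{for $1\leq i<d$}.\]

Let $J_+=\{i:\alpha_i<\beta_i\}$ and $J_-=\{i:\alpha_i>\beta_i\}$. For $\varepsilon>0$ smaller than all the $\alpha_i$ and $\beta_i$, put
\[ \sigma_+(x):=\frac1{x+\varepsilon}\prod_{i\in J_+}\frac{x+\alpha_i}{x+\beta_i},\qquad \sigma_-(x):=\prod_{i\in J_-}\frac{x+\alpha_i}{x+\beta_i}.\]
Moving left from the origin, the poles and zeros of each function alternate, starting with a pole. Hence each pole has as many zeros as poles to its right, and all residues are positive. The partial fraction expansions thus take the form
\[ \sigma_+=\frac{u_0^2}{1+x/\varepsilon}+\sum_{i\in J_+}\frac{u_i^2}{1+x/\beta_i},\qquad \sigma_-=1+\sum_{i\in J_-}\frac{v_i^2}{1+x/\beta_i},\]
with real $u_i$ and $v_i$. In other words, $\sigma_+=\sigma_A$ and $\sigma_-=\sigma_B$ in the notation of Proposition~\ref{prop:model}. Here $A^2$ has the diagonal entries $1/\varepsilon$ and $1/\beta_i$ for $i\in J_+$, while $B^2$ has the diagonal entries $0$ and $1/\beta_i$ for $i\in J_-$.

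Up to a positive constant, the pair produced by that proposition is $(xp,(x+\varepsilon)q)$, which is therefore $k$-positive. Letting $\varepsilon\to0$ and applying (b) and (c) completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm:sync}}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
The pair $(p,q)$ is $1$-positive because its coefficients are nonnegative. By Lemma~\ref{lem:reduction}, it remains to prove $2$-positivity. Put $P:=p(x_1)q(x_2)$ and $Q:=q(x_1)p(x_2)$. For $\nu\in\Par_2$ and $d=\nu_1-\nu_2$,
\[ F_\nu=\big(p(x_1)p(x_2)\big)^{\nu_2}\,\big(q(x_1)q(x_2)\big)^{m-\nu_1}\,s_{(d,0)}(P,Q).\]
The first two factors are Schur positive by Lemma~\ref{lem:jt}, so we only have to treat the third.

Fix $N\geq0$ and $t>0$. By \eqref{eq:sync}, if $i$ belongs to the set $\{i:p_iq_{N-i}\geq t\}$, then so does every integer strictly closer to $N/2$. When nonempty, this set is thus an interval $[i_0,i_1]\subseteq[0,N]$ with $|i_0+i_1-N|\leq1$. Decomposing the coefficients of $P$ into their level sets, we see that $P$ is a nonnegative combination of polynomials
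\[ \sum_{i=i_0}^{i_1}x_1^ix_2^{N-i}=x_1^{i_0}x_2^{N-i_1}\,s_{(i_1-i_0,0)}(x_1,x_2),\]
in which the exponents $i_0$ and $N-i_1$ differ by at most one. Each of them is a Schur polynomial times $1$, $x_1$, or $x_2$. Consequently there are Schur positive $E_0,E_1,E_2$ such that
\[ P=E_0+P',\quad Q=E_0+Q',\qquad\text{where}\quad P'=x_1E_1+x_2E_2,\quad Q'=x_2E_1+x_1E_2.\]
The formula for $Q$ follows from that for $P$ by exchanging $x_1$ and $x_2$.

Since $s_{(d,0)}(P,Q)=(P^{d+1}-Q^{d+1})/(P-Q)$, the binomial theorem gives
\[ s_{(d,0)}(P,Q)=\sum_{e=0}^d\binom{d+1}{e+1}E_0^{d-e}\,s_{(e,0)}(P',Q').\]
Expanding once more, and pairing the terms of indices $j$ and $e+1-j$, we find that $(P')^{e+1}-(Q')^{e+1}$ equals
\[ \sum_{0\leq j\leq e/2}\binom{e+1}{j}\big(E_1^{e+1-j}E_2^j-E_1^jE_2^{e+1-j}\big)\big(x_1^{e+1-j}x_2^j-x_1^jx_2^{e+1-j}\big).\]
Treat $E_1,E_2$ as indeterminates and divide by $P'-Q'=(E_1-E_2)(x_1-x_2)$. This yields
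\[ s_{(e,0)}(P',Q')=\sum_{0\leq j\leq e/2}\binom{e+1}{j}\,s_{(e-j,j)}(E_1,E_2)\,s_{(e-j,j)}(x_1,x_2).\]
Each $s_{(e-j,j)}(E_1,E_2)$ is a sum of monomials in $E_1$ and $E_2$, so it is Schur positive in $x_1,x_2$. Hence so is $s_{(d,0)}(P,Q)$.
\end{proof}

Condition \eqref{eq:sync} holds for $(x,(1+x)^2)$, so this is also a short elementary proof of Theorem~\ref{thm:fpv}. It holds as well for pairs with nonreal zeros, such as $p=1+x+\cdots+x^d$ and $q=1+x+\cdots+x^{d-1}$.

We finish with two examples that rule out natural extensions of Theorem~\ref{thm:pairs}.

\begin{example}
One might hope that, for a fixed $r$, it suffices that $q+yp$ be $\PF_r$ for all $y\geq0$. This is true for $(x,1+cx+x^2)$, by Lemma~\ref{lem:quadratic} and Theorem~\ref{thm:main}, but not in general. For $p=x+2x^2$ and $q=2+x$, the polynomial $q+yp=2+(1+y)x+2yx^2$ is always $\PF_2$. However,
\[ \Phi_2(1+4x+16x^2)=4+12x+37x^2+72x^3+64x^4,\]
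and $12^2<4\cdot37$.
\end{example}

\begin{example}\label{ex:linear}
Let $\Psi(f):=6f+f'+2xf''$. If $f$ has only nonpositive real zeros, then $H(s):=f(-s^2)$ has only real zeros. So does
\[ \Psi(f)(-s^2)=\tfrac12\Big(\sqrt{12}-\frac{d}{ds}\Big)\Big(\sqrt{12}+\frac{d}{ds}\Big)H(s),\]
because each of the two first-order operators preserves real-rootedness, by Rolle's theorem. Thus $\Psi$ preserves the class of polynomials that are $\PF_r$ for all $r$. It does not preserve $\PF_2$, since $\Psi(1+x+x^2+x^3)=7+12x+21x^2+6x^3$ and $12^2<7\cdot21$.
\end{example}

\begin{remark}
We leave two questions open. The first is the optimal value of $c$ in Theorem~\ref{thm:main} for odd $n$. The factor $1+x$ can lower it: for $n=3$ and $r=2$, any $c\geq0$ works. The second is to characterize, for a single finite $r\geq2$, the pairs $(p,q)$ for which every $\Phi_m$ preserves $\PF_r$.
\end{remark}

\end{document}
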